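\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Partial data uniqueness for quasilinear conductivities]{A short proof of partial data uniqueness for quasilinear conductivities in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wu and Zhou that a quasilinear conductivity on a planar domain is determined by measurements on any open piece of the boundary. We test the linearized identity with explicit harmonic functions whose phases are multiples of a single holomorphic function. The multiples are chosen so that the Riemann--Lebesgue lemma leaves only two terms, and uniqueness for the Fourier transform finishes the argument. All orders of linearization are treated together, without Carleman estimates or stationary phase. The hypothesis that the conductivities agree on the boundary turns out to be unnecessary.
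\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a bounded domain with $C^\infty$ boundary. It is connected, but it may have holes. We study the Dirichlet problem
\begin{equation}\label{bvp}
\begin{cases}
\operatorname{div}\big(\gamma(x,u,\nabla u)\nabla u\big)=0&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for conductivities $\gamma:\overline\Omega\times\C\times\C^2\to\C$ with two properties:
\begin{itemize}
\item[(i)] $(\tau,z)\mapsto\gamma(\cdot,\tau,z)$ is a holomorphic map from $\C\times\C^2$ to $C^{1,\alpha}(\overline\Omega)$, for some $\alpha\in(0,1)$;\footnote{In \cite{WZ26} only the variable $\tau$ is named in (i). Joint holomorphy is the hypothesis of \cite{CFKKU21}, from which that paper takes well-posedness. A condition in $z$ cannot be omitted, because small solutions do not detect a change of $\gamma$ at large $|z|$.}
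\item[(ii)] $\gamma(\cdot,\tau,0)\equiv1$ for every $\tau\in\C$.
\end{itemize}
The map $u\mapsto(\operatorname{div}(\gamma(x,u,\nabla u)\nabla u),u|_{\partial\Omega})$ is then holomorphic from $C^{2,\alpha}(\overline\Omega)$ to $C^{\alpha}(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)$. Its differential at $0$ is the isomorphism $u\mapsto(\Delta u,u|_{\partial\Omega})$. By the inverse function theorem, for $f$ in a small ball $B_\delta(\partial\Omega)$ about $0$ in $C^{2,\alpha}(\partial\Omega)$, problem \eqref{bvp} has a unique small solution $u_f\in C^{2,\alpha}(\overline\Omega)$, and $u_f$ depends holomorphically on $f$; compare \cite[Appendix B]{KKU23}.

Fix a non-empty open set $\Gamma\subset\partial\Omega$, and let $\nu$ be the outward unit normal. The measurements are encoded in the partial Dirichlet-to-Neumann map
\[
\Lambda^\Gamma_\gamma(f)=\gamma(x,u_f,\nabla u_f)\,\partial_\nu u_f\big|_\Gamma,
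\qquad f\in B_\delta(\partial\Omega),\quad \supp f\subset\Gamma.
\]

\begin{thm}\label{thm}
Let $\Omega\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary, let $\Gamma\subset\partial\Omega$ be open and non-empty, and let $\gamma_1,\gamma_2$ satisfy \textup{(i)} and \textup{(ii)}. Suppose that
\[
\Lambda^\Gamma_{\gamma_1}(f)=\Lambda^\Gamma_{\gamma_2}(f)
\]
for all real-valued $f\in B_\delta(\partial\Omega)$ supported in $\Gamma$. Then $\gamma_1=\gamma_2$ on $\overline\Omega\times\C\times\C^2$.
\end{thm}

This contains \cite[Theorem 1.1]{WZ26}, where $\gamma_1$ and $\gamma_2$ are also required to agree to infinite order on $\partial\Omega$. Write
\[
\Hc=\{u\in C^\infty(\overline\Omega;\C):\ \Delta u=0,\ \supp(u|_{\partial\Omega})\subset\Gamma\},
\]
and let $\cdot$ denote the bilinear product on $\C^2$. In Section \ref{sec:thm} we deduce the theorem from a completeness statement for $\Hc$.

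\begin{prop}\label{prop}
Let $T(x,\tau,z)$ be a homogeneous polynomial of degree $m$ in $(\tau,z)\in\C\times\C^2$, with coefficients in $C(\overline\Omega;\C)$, such that $T(x,\tau,0)\equiv0$. If
\begin{equation}\label{identity}
\int_\Omega T(x,u,\nabla u)\,\nabla u\cdot\nabla v\,dx=0\qquad\text{for all }u,v\in\Hc,
\end{equation}
then $T=0$.
\end{prop}

The corresponding proposition in \cite{WZ26} is stated for a variable background conductivity. Under (ii) the background equals $1$, so the theorem needs only the harmonic case, and we treat only that case.

\subsection{Motivation and previous literature}

The linear problem was posed by Calder\'on \cite{Cal80}, who solved its linearization by turning products of harmonic exponentials into a Fourier transform. Global uniqueness is due to Sylvester and Uhlmann \cite{SU87} for $n\ge3$ and to Nachman \cite{Na96} for $n=2$. With data on an arbitrary boundary arc, it was proved in the plane by Imanuvilov, Uhlmann and Yamamoto \cite{IUY10}, and on Riemann surfaces by Guillarmou and Tzou \cite{GT11}. The linearized local problem was solved in all dimensions in \cite{DKSU09}; see \cite{BLU26} for analytic backgrounds.

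Higher-order linearization \cite{KLU18,FO20,LLLS21} reduces nonlinear problems to identities such as \eqref{identity}. For $\gamma(x,u,\nabla u)$ and full data, this was carried out in \cite{CFKKU21} for $n\ge3$ and by Liimatainen and Wu \cite{LW23} for $n=2$. For partial data, Kian, Krupchyk and Uhlmann \cite{KKU23} treated conductivities that depend on one fixed directional derivative. Wu and Zhou \cite{WZ26} allowed the full gradient in the plane. Their argument uses complex geometric optics (CGO) solutions built from Carleman estimates, $H^2$ bounds on the remainders, and stationary phase, with separate treatments of $m=1$, $m=2$ and $m\ge3$.

Several of our ingredients come from these works and from a note of Ma. Holomorphic phases and amplitudes adapted to $\partial\Omega\setminus\Gamma$ are taken from \cite{IUY10,GT11}, and Lemma \ref{lem:sep} is an elementary version of the constructions there. Ma \cite{Ma20} combined the harmonic functions $e^{\lambda\Phi}-e^{\lambda\overline\Phi}$ with the Riemann--Lebesgue lemma for a nonlinear magnetic Schr\"odinger equation, after first applying the density theorem of \cite{GT11}. The division of the solutions into a holomorphic and an antiholomorphic group, with large parameters that cancel, appears in \cite{LW23,WZ26}.

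Our simplification is to make the large parameters cancel \emph{completely} within each group, so that no phase with a prescribed critical point is needed. What survives is the Fourier transform of a push-forward under $\Phi$, and a single amplitude then separates the points of a fibre of $\Phi$. In particular, we use no earlier density theorem.

\section{CGO Solutions}

Identify $x\in\R^2$ with $x_1+ix_2$, and set $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Phases and amplitudes will be taken from
\[
\A=\{F\in C^\infty(\overline\Omega):\ \bar\partial F=0,\ \operatorname{Im}F\in\Hc\}.
\]
These are the holomorphic functions whose boundary values are real outside a compact subset of $\Gamma$. They form an algebra over $\R$ containing the real constants.

\begin{lemma}\label{lem:sep}
For distinct points $p,q\in\Omega$ there is $F\in\A$ with $F(q)=0$ and $F(p)\neq0$.
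\end{lemma}

\begin{proof}
Let $C_0,\dots,C_n$ be the components of $\partial\Omega$. After shrinking $\Gamma$ we may assume $\Gamma\subset C_0$. We claim that the linear map
\[
L(v)=\Big(v(p),\,v(q),\,\int_{C_1}\partial_\nu v\,ds,\dots,\int_{C_n}\partial_\nu v\,ds\Big)
\]
sends the real-valued elements of $\Hc$ onto $\R^{n+2}$. Let $\xi=(\xi_p,\xi_q,\xi_1,\dots,\xi_n)$ be orthogonal to the range, and solve
\[
\Delta W=\xi_p\delta_p+\xi_q\delta_q\ \text{ in }\Omega,\qquad W|_{C_0}=0,\qquad W|_{C_j}=\xi_j\quad(1\le j\le n).
\]
Green's formula gives $0=\xi\cdot L(v)=\int_\Gamma v\,\partial_\nu W\,ds$. Since $v|_\Gamma\in C_c^\infty(\Gamma;\R)$ is arbitrary, $W=\partial_\nu W=0$ on $\Gamma$. By unique continuation $W=0$ in $\Omega\setminus\{p,q\}$, so $\xi=0$. This proves the claim.

Choose $v$ with $L(v)=(1,0,\dots,0)$. Its flux through $C_0$ vanishes too, because the total flux is zero. Thus $v$ has a single-valued harmonic conjugate, and $v=\operatorname{Im}F$ for some $F\in\A$. Subtracting the real number $F(q)$ from $F$ completes the proof.
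\end{proof}

By the lemma, $\A$ contains a non-constant function $\Phi=\varphi+i\psi$. We fix one for the rest of the paper. For $a\in\A$ and $\lambda\in\C\setminus\{0\}$, put
\begin{equation}\label{cgo}
U_{\lambda,a}=\lambda^{-1}\big(a\,e^{\lambda\Phi}-\overline a\,e^{\lambda\overline\Phi}\big).
\end{equation}
This function is harmonic, and it vanishes wherever $a$ and $\Phi$ are both real. Hence $U_{\lambda,a}\in\Hc$. Its derivatives are
\begin{equation}\label{dcgo}
\partial U_{\lambda,a}=\big(a\Phi'+\lambda^{-1}a'\big)e^{\lambda\Phi},\qquad
\bar\partial U_{\lambda,a}=-\big(\overline{a\Phi'}+\lambda^{-1}\overline{a'}\big)e^{\lambda\overline\Phi}.
\end{equation}

For $\zeta,w\in\C$ let $e_\zeta(w)=e^{\overline\zeta w-\zeta\overline w}$. These are the Fourier characters of the plane.

\begin{lemma}\label{lem:fourier}
Let $M,M_1,M_2\in C(\overline\Omega)$.
\begin{itemize}
\item[(a)] $\int_\Omega Me^{is\psi}\,dx\to0$ as $s\to\pm\infty$.
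\item[(b)] Suppose that
\[
\int_\Omega\big(M_1\,a\,e_\zeta(\Phi)+M_2\,\overline a\,e_\zeta(\overline\Phi)\big)\,dx=0
\]
for all $a\in\A$ and $\zeta\in\C\setminus\{0\}$. Then $M_1=M_2=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $Z=\partial\Omega\cup\{\Phi'=0\}$ is compact and consists of finitely many smooth curves and countably many points. Therefore
\[
K=\R\cup\Phi(Z)\cup\{\overline w:\ w\in\Phi(Z)\}
\]
is a closed set of measure zero in $\C$. For $w\notin K$ the fibre $\Phi^{-1}(w)$ is a compact subset of $\Omega$ on which $\Phi'\ne0$, so it is finite. By compactness of $\overline\Omega$, the nearby fibres are given by the local inverses of $\Phi$ at these finitely many points. It follows that
\[
\Phi_*M(w)=\sum_{\Phi(q)=w}\frac{M(q)}{|\Phi'(q)|^2}
\]
is continuous on $\C\setminus K$. Since the Jacobian $|\Phi'|^2$ is positive almost everywhere, the change of variables formula shows that $\Phi_*M\in L^1(\C)$ and
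\begin{equation}\label{push}
\int_\Omega M\,\chi(\Phi)\,dx=\int_\C(\Phi_*M)\,\chi
\end{equation}
for all bounded continuous $\chi$. Taking $\chi(w)=e^{is\operatorname{Im}w}$, we see that (a) is the Riemann--Lebesgue lemma for $\Phi_*M$.

By \eqref{push}, the hypothesis of (b) says that the integrable function
\[
\rho_a(w)=\Phi_*(M_1a)(w)+\Phi_*(M_2\overline a)(\overline w)
\]
has vanishing Fourier transform. By continuity, $\rho_a(w)=0$ for every $w\notin K$ and every $a\in\A$.

Take $p\in\Omega$ with $w:=\Phi(p)\notin K$. Multiplying finitely many functions from Lemma \ref{lem:sep}, we find $a\in\A$ with $a(p)\ne0$ that vanishes at all other points of $\Phi^{-1}(\{w,\overline w\})$. As $w\ne\overline w$, we get
\[
0=\rho_a(w)=\frac{M_1(p)\,a(p)}{|\Phi'(p)|^2},\qquad
0=\rho_a(\overline w)=\frac{M_2(p)\,\overline{a(p)}}{|\Phi'(p)|^2}.
\]
So $M_1(p)=M_2(p)=0$. Such points $p$ are dense in $\Omega$, because $\Phi$ is an open map and $K$ has empty interior.
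\end{proof}

\section{Proof of Proposition: all $m\ge1$}

Passing to the variables $\frac12(z_1\mp iz_2)$, and using $T(x,\tau,0)=0$, we write
\[
T(x,u,\nabla u)=\sum_{1\le j+l\le m}T_{jl}(x)\,u^{m-j-l}(\partial u)^j(\bar\partial u)^l .
\]
Suppose that $T\ne0$, and let $d\ge1$ be the largest value of $j+l$ for which some $T_{jl}$ is not identically zero. Fix integers $b\ge c\ge0$ with $b+c=d$, and note that $b\ge1$. We will show that $T_{bc}=T_{cb}=0$. Since this holds for every such pair, it contradicts the choice of $d$.

\subsection{Choice of solutions}
Split $I=\{0,1,\dots,d+1\}$ into the sets
\[
S_+=\{1,\dots,b+1\},\qquad S_-=I\setminus S_+ ,
\]
which have $b+1$ and $c+1$ elements. Define
\[
t_1=-b,\quad t_k=1\ \ (k\in S_+\setminus\{1\}),\qquad
t_0=-c\sqrt2,\quad t_k=\sqrt2\ \ (k\in S_-\setminus\{0\}).
\]
For $S\subset I$ write $t(S)=\sum_{k\in S}t_k$ and $S^c=I\setminus S$. Since $\sqrt2$ is irrational, $t(S)=0$ forces $t(S\cap S_+)=t(S\cap S_-)=0$. Within either group, only the empty set and the whole group have sum zero. Hence
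\begin{equation}\label{resonance}
t(S)=0\quad\Longleftrightarrow\quad S\in\{\emptyset,\,S_+,\,S_-,\,I\}.
\end{equation}

Fix $a\in\A$ and $\zeta\ne0$. Put $a_1=a$, $\sigma_1=\overline\zeta$, $\sigma_0=-\zeta$, and let all the remaining $a_k$ be $1$ and all the remaining $\sigma_k$ be $0$. For small $h>0$ the numbers $\lambda_k=t_k/h+\sigma_k$ are non-zero, and we set
\[
u_k=U_{\lambda_k,a_k}\in\Hc,\qquad k\in I.
\]
We have $t_k\ne0$ for $k\ge1$. So \eqref{cgo} and \eqref{dcgo} give, uniformly on $\overline\Omega$ as $h\to0$,
\begin{equation}\label{size}
|\nabla u_k|\le Ce^{t_k\varphi/h}\quad(k\in I),\qquad |u_k|\le Ch\,e^{t_k\varphi/h}\quad(k\ge1).
\end{equation}
Because $t(I)=0$, they also give
\begin{equation}\label{product}
\prod_{k\in S}\partial u_k\prod_{k\in S^c}\bar\partial u_k=e^{2it(S)\psi/h}A_S+O(h),
\end{equation}
where
\[
A_S=\prod_{k\in S}\big(a_k\Phi'e^{\sigma_k\Phi}\big)\prod_{k\in S^c}\big(-\overline{a_k\Phi'}\,e^{\sigma_k\overline\Phi}\big)
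\]
does not depend on $h$.

\subsection{The limit $h\to0$}
In \eqref{identity} we take
\[
u=\psi+\sum_{k=1}^{d+1}s_ku_k,\qquad v=u_0,
\]
and use $\nabla u\cdot\nabla v=2(\partial u\,\bar\partial v+\bar\partial u\,\partial v)$. The integral is a polynomial in $s_1,\dots,s_{d+1}$ that vanishes identically, so its coefficient of $s_1\cdots s_{d+1}$ is zero.

This coefficient is the integral of a finite sum. Each term is a bounded function independent of $h$, multiplied by exactly one of $u_k,\partial u_k,\bar\partial u_k$ for each $k\in I$. The function $u_0$ is always differentiated. The weights in \eqref{size} multiply to $1$, so every term containing an undifferentiated $u_k$ is $O(h)$.

In the other terms, $u_1,\dots,u_{d+1}$ occupy $d+1$ differentiated factors. The monomial with coefficient $T_{jl}$ offers only $j+l+1\le d+1$ such factors. Thus $j+l=d$, and all $m-d$ undifferentiated factors equal $\psi$. We group these terms by the set $S$ of indices $k\in I$ that carry $\partial$ rather than $\bar\partial$. Both $S$ and $S^c$ are non-empty, since $\nabla u\cdot\nabla v$ supplies one derivative of each kind, and $(j,l)=(|S|-1,|S^c|-1)$. By \eqref{product},
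\begin{equation}\label{sum}
\sum_{\emptyset\ne S\subsetneq I}\kappa_S\int_\Omega\psi^{m-d}\,T_{|S|-1,\,|S^c|-1}\,A_S\,e^{2it(S)\psi/h}\,dx=O(h),
\end{equation}
where $\kappa_S=2\,|S\setminus\{0\}|!\,|S^c\setminus\{0\}|!$ accounts for the orderings of the factors. Note that $\kappa_{S_+}=\kappa_{S_-}>0$.

Now let $h\to0$. By \eqref{resonance} and Lemma \ref{lem:fourier}(a), only $S=S_+$ and $S=S_-$ contribute to the limit of \eqref{sum}. For these two sets,
\[
A_{S_+}=(\Phi')^{b+1}(-\overline{\Phi'})^{c+1}\,a\,e_\zeta(\Phi),\qquad
A_{S_-}=(\Phi')^{c+1}(-\overline{\Phi'})^{b+1}\,\overline a\,e_\zeta(\overline\Phi).
\]
Since $a$ and $\zeta$ were arbitrary, the hypothesis of Lemma \ref{lem:fourier}(b) holds with
\[
M_1=\psi^{m-d}(\Phi')^{b+1}(-\overline{\Phi'})^{c+1}\,T_{bc},\qquad
M_2=\psi^{m-d}(\Phi')^{c+1}(-\overline{\Phi'})^{b+1}\,T_{cb}.
\]
Hence $M_1=M_2=0$. As $\psi\Phi'\ne0$ on a dense subset of $\Omega$, we conclude that $T_{bc}=T_{cb}=0$. This proves Proposition \ref{prop}.\qed

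\section{Proof of Theorem}\label{sec:thm}

It remains to derive \eqref{identity}. This is the identity of \cite{CFKKU21} before polarization, and one small parameter suffices to obtain it.

Suppose that $\gamma_1\ne\gamma_2$. By (i), the Taylor series of $\gamma_1-\gamma_2$ in $(\tau,z)$ has a first non-zero homogeneous term $T$, of some degree $m$. Uniformly in $x$ and for bounded $(\tau,z)$,
\[
(\gamma_1-\gamma_2)(x,\tau,z)=T(x,\tau,z)+O\big(|(\tau,z)|^{m+1}\big).
\]
By (ii), $T(x,\tau,0)=0$, and in particular $m\ge1$.

Let $u\in\Hc$ be real-valued. For small $\eps>0$, let $y_j$ be the solution of \eqref{bvp} with $\gamma=\gamma_j$ and $f=\eps u|_{\partial\Omega}$. Holomorphic dependence on $f$ gives $y_j=\eps u+O(\eps^2)$ in $C^{2,\alpha}(\overline\Omega)$. Set
\[
w=y_1-y_2,\qquad E=\gamma_1(x,y_1,\nabla y_1)\nabla y_1-\gamma_2(x,y_2,\nabla y_2)\nabla y_2 .
\]
Then $w|_{\partial\Omega}=0$ and $\operatorname{div}E=0$. Equality of the measurements means that $E\cdot\nu=0$ on $\Gamma$. Therefore
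\begin{equation}\label{weak}
\int_\Omega E\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in C^1(\overline\Omega)\text{ vanishing on }\partial\Omega\setminus\Gamma .
\end{equation}

Let $J(x,\tau,z)=(\gamma_2(x,\tau,z)-1)z$, so that
\[
E=\nabla w+(\gamma_1-\gamma_2)(x,y_1,\nabla y_1)\nabla y_1+J(x,y_1,\nabla y_1)-J(x,y_2,\nabla y_2).
\]
By (ii), the first derivatives of $J$ in $(\tau,z)$ are $O(|(\tau,z)|)$ near the origin. The mean value inequality then gives
\begin{equation}\label{E}
E=\nabla w+\eps^{m+1}T(x,u,\nabla u)\nabla u+R,\qquad
|R|\le C\eps^{m+2}+C\eps\big(|w|+|\nabla w|\big).
\end{equation}
Taking $\phi=\overline w$ in \eqref{weak} and using Poincar\'e's inequality, we obtain
\[
\|\nabla w\|_{L^2}\le C\eps^{m+1}+C\eps\|\nabla w\|_{L^2}.
\]
Thus $\|w\|_{H^1}=O(\eps^{m+1})$, and so $\|R\|_{L^2}=O(\eps^{m+2})$.

Next take $\phi=v\in\Hc$ in \eqref{weak}. We have $\int_\Omega\nabla w\cdot\nabla v\,dx=0$, since $v$ is harmonic and $w|_{\partial\Omega}=0$. Inserting \eqref{E}, dividing by $\eps^{m+1}$ and letting $\eps\to0$ yields \eqref{identity} for real-valued $u$.

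For a general $u\in\Hc$, the integral in \eqref{identity} evaluated at $\operatorname{Re}u+s\operatorname{Im}u$ is a polynomial in $s$. It vanishes for real $s$, hence also for $s=i$. Proposition \ref{prop} now gives $T=0$, a contradiction. This proves Theorem \ref{thm}.\qed

\end{document}
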